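# Eigenvalue oscillations for slowly varying perturbations of a periodic Schrödinger operator: complete and uniform asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slowly varying analytic well, added to a one-dimensional periodic Schrödinger operator, creates eigenvalues in the gaps, and these oscillate when the well is translated. M. Marx found the leading term of the oscillations at non-critical energies. Under weaker assumptions, we determine every Fourier harmonic to all orders, uniformly from the bottom of the well through the separatrix and above it. We also prove an upper bound that needs no geometric assumption and whose exponent is attained. An example shows that the tunneling formula itself cannot hold without some geometric assumption.

## 1. Introduction

Let $V$ be real and 1-periodic, and let $W$ be real analytic and tend to zero at infinity. We study the operator
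$$H_{\varphi,\varepsilon}=H_0+W(\varepsilon x+\varphi),\qquad H_0=-\frac{d^2}{dx^2}+V(x),\tag{1.1}$$
on $L^2(\mathbb R)$, as $\varepsilon\to0$. Its spectrum is $\varepsilon$-periodic in $\varphi$, and in the gaps of $H_0$ it consists of simple eigenvalues.

Marx [Ma] considered energies $E$ for which $(E-W)^{-1}(\sigma(H_0))$ meets a complex strip in a single *cross*, made of a real segment and a vertical arc. She also assumed that $W=O(|\zeta|^{-s})$ with $s>1$, and that in the strip $W^{-1}(\mathbb R)$ consists of $\mathbb R$ and finitely many vertical curves. She proved that
$$E_l(\varphi)=E^{(l)}+(-1)^{l+1}\frac{\varepsilon\, e^{-S/\varepsilon}}{\Phi'}\left[\cos\Big(\frac{\Phi_d+2\pi\varphi}{\varepsilon}+\rho\Big)+o(1)\right].\tag{1.2}$$
Here $E^{(l)}$ is a Bohr–Sommerfeld level, and the phases $\Phi,\Phi_d$ and the action $S$ are evaluated at $E^{(l)}$.

Our Theorem 1 improves this result in three ways.

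- **Range.** It is uniform down to the first level of the well, where (1.2) needs a correcting factor. It also crosses the separatrix energy, where the oscillations stop being exponentially small.
- **Accuracy.** It gives the $m$-th harmonic of $E_l(\varphi)$ with an error $O(\varepsilon^\infty e^{-|m|S/\varepsilon})$, for every $m$.
- **Assumptions.** It needs no decay rate and no description of $W^{-1}(\mathbb R)$, and the cross need not be alone in a strip. It covers Gaussian and long-range wells, which [Ma] excludes.

One would like to assume only that the cross exists. Theorem 3 shows that the formula is then false. What remains true for every $W$ is the upper bound of Theorem 2.

We do not determine the exact exponent when our geometric assumption fails. We do not treat energies tending to the essential spectrum, nor the exponentially small avoided crossings above the separatrix.

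### 1.1 Physical motivation

The operator (1.1) describes an electron bound by an extended defect in a crystal, or a trapped atom in an optical lattice. The dependence of a level on $\varphi$ measures how strongly the lattice pins the bound state. Below the separatrix, pinning is due to tunneling across the Brillouin zone. Above it, the particle performs Bloch oscillations on the slopes of the well.

### 1.2 Earlier work on perturbed periodic operators

The proof of (1.2) uses the complex WKB method of Fedotov and Klopp [FK], which builds on the work of Buslaev [Bu]. Klopp and Marx [KM] apply this method to resonances, again at non-critical energies and to leading order.

Effective Hamiltonians [GMS, PST] describe (1.1) modulo $O(\varepsilon^\infty)$, which is too coarse to see (1.2). Their subprincipal term contains the Berry connection, whose integral is the Zak phase [Za]. For scalar pseudodifferential operators, exponential weights and tunneling are studied in [HS, Na, DR], and separatrices in [HS, Pa].

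For a tight-binding band in a parabolic trap, the problem is exactly Mathieu's equation in the quasi-momentum [RPCW]. The semiclassical Hill equation is studied in [Ha, WK, Mä], and the comparison with Weber's equation goes back to Langer and Olver [La, Ol1]. Section 5 adapts this classical analysis. The new point is that a Hill equation describes (1.1) with *relative* accuracy $O(\varepsilon^\infty)$ at exponentially small scales.

### 1.3 Main steps of the proof

We use the quasi-momentum as the independent variable (Section 3). A Schur complement and a Weierstrass division reduce (1.1) to a Hill equation. The error is $O(\varepsilon^\infty)$ in norms with exponential weights (Section 4). We then compute the discriminant of this equation (Section 5).

The weights allow us to compare the two spectra for complex $\varphi$, almost up to $|\operatorname{Im}\varphi|=S/2\pi$. Cauchy's estimates, used for Wronskians in [FK, Ma], then give exponentially small errors for the harmonics (Section 6). Section 7 proves Theorems 2 and 3.

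## 2. The main results

### 2.1 The potential $V$

**$(H_V)$** *$V$ is real, 1-periodic and locally square integrable.*

Let $[E_1,E_2],[E_3,E_4],\dots$ be the bands of $H_0$, and let $\Delta$ be half the trace of its monodromy matrix. Throughout, $J$ is a compact interval in a gap, possibly $(-\infty,E_1)$, and $\varsigma$ is the sign of $\Delta$ on that gap.

Let $H_0(p)$ be the realization of $H_0$ on $\mathfrak h=L^2(0,1)$ with boundary condition $(\psi,\psi')(1)=\varsigma e^{ip}(\psi,\psi')(0)$. Its eigenvalues are the solutions of $\Delta=\varsigma\cos p$, and its resolvent is analytic in $p$. For functions of $p$, "periodic" means $2\pi$-periodic.

Let $B=[E_r,E_i]$ be the band just above $J$. If both gaps next to $B$ are open, we call $B$ isolated. In that case the following facts hold [Ko; RS, XIII.16].

- $\Delta'\ne0$ on $B$, and $H_0(p)$ has exactly one eigenvalue $\mathcal E(p)$ in $B$, which is simple.
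- $\mathcal E$ is even and analytic, and increases from $E_r$ to $E_i$ on $[0,\pi]$. Its only critical points there are $0$ and $\pi$, and they are non-degenerate.
- A normalized eigenvector $b(p)$ can be chosen analytic and periodic.

The band just below $J$ is treated by applying the same arguments to $-H_{\varphi,\varepsilon}$.

### 2.2 The perturbation $W$

**$(H_W)$** *For some $0<Y<\infty$, $W$ is holomorphic in $S_Y=\{|\operatorname{Im}\zeta|<Y\}$ and bounded in every narrower strip. On $\mathbb R$, it is real and tends to $0$ at $\pm\infty$.*

By Montel's theorem, $W$ tends to $0$ uniformly in narrower strips. Given $(p,E)$, we call *roots* the solutions $\zeta\in S_Y$ of
$$\Delta(E-W(\zeta))=\varsigma\cos p.\tag{2.1}$$
For $E$ near $J$ and $p$ near $\mathbb R$, the roots lying in a given narrower strip stay in a compact set.

### 2.3 Assumptions on the interval $J$

#### 2.3.1 Hypothesis

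**$(H_J)$** *The band $B$ is isolated. For each $E\in J$ and $p\in\mathbb R$ there is $y\in(0,Y)$, which may depend on $E$ and $p$, such that $\{|\operatorname{Im}\zeta|\le y\}$ contains exactly two roots $\zeta_\pm$, counted with multiplicity. They satisfy $\mathcal E(p)+W(\zeta_\pm)=E$.*

#### 2.3.2 Consequences

By Rouché's theorem, $(H_J)$ persists on a slightly larger interval, and
$$c_0=\tfrac12(\zeta_++\zeta_-),\qquad d_0=\tfrac14(\zeta_+-\zeta_-)^2$$
are holomorphic in $(p,E)$ near $\mathbb R\times J$. They are real for real arguments.

Let $W_{\min}=\inf_{\mathbb R}W$ and $w=E-\mathcal E(p)<0$. There are three cases.

- If $w>W_{\min}$, the equation $W=w$ has two distinct real solutions, so $d_0>0$.
- If $w<W_{\min}$, it has no real solution, so $d_0<0$.
- If $w=W_{\min}$, then $\zeta_+=\zeta_-$ is the unique minimum point of $W$ and is non-degenerate. By Morse's lemma, $d_0$ has a simple zero there as a function of $w$.

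Hence
$$d_0(p,E)=m(p,E)\,\big(E-W_{\min}-\mathcal E(p)\big),\qquad m>0\ \text{analytic}.\tag{2.2}$$
There are two critical energies, the *bottom* $E_b=E_r+W_{\min}$ and the *separatrix* $E_s=E_i+W_{\min}$.

#### 2.3.3 Remarks and examples

Under the assumptions of [Ma], the cross covers $B$ twice and contains all the roots in the strip. Thus $(H_J)$ holds with a single value of $y$, and $J\subset(E_b,E_s)$.

Here is a class of examples. Let $E_2<E_3$ and
$$W(\zeta)=-\int e^{it\zeta}\omega(t)\,dt,$$
where $\omega\ge0$ is even and $e^{y|t|}\omega\in L^1$ for $y<Y$. Suppose that $W'>0$ on $(0,\infty)$ and that $W(iy)\to-\infty$ as $y\to Y$. If $W$ is entire, take $Y$ large instead. Then $(H_J)$ holds for every compact interval
$$J\subset\big(-\infty,\ \min(E_1,\,E_3+W(0))\big).$$

Indeed, if $w\ge W(0)$ there are exactly two real roots, and a small $y$ will do. Otherwise, define $y$ by $W(iy)=w$. Every root satisfies $|W(\zeta)|\ge|w|$. But $|W(\zeta)|<|w|$ for $|\operatorname{Im}\zeta|\le y$, except at the simple roots $\pm iy$.

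This class contains $-\alpha e^{-\zeta^2}$, $-\alpha\cosh^{-2}\zeta$ and $-\alpha(1+\zeta^2)^{-s/2}$, for all $\alpha,s>0$. For the Gaussian, $W^{-1}(\mathbb R)$ contains infinitely many hyperbolas entering every strip. If moreover $\alpha<e^{-\pi}(E_2-E_1)$, no strip isolates the cross: its height exceeds $\sqrt\pi$, while for $p=0$ there are other roots with $|\operatorname{Im}\zeta|\le\sqrt\pi$.

### 2.4 Phases and action

With $(d_0)_\pm=\max(\pm d_0,0)$, define
$$\Phi=\int_{-\pi}^{\pi}\sqrt{(d_0)_+}\,dp,\qquad S=\int_{-\pi}^{\pi}\sqrt{(d_0)_-}\,dp,\qquad \Phi_d=-\int_{-\pi}^{\pi}c_0\,dp.\tag{2.3}$$
Integration by parts identifies these with the integrals of the complex momentum in [Ma]. The Zak phase of $B$, defined modulo $2\pi$, is
$$\rho=\int_{-\pi}^\pi\mathcal A\,dp,\qquad \mathcal A(p)=\langle b(p),(x+i\partial_p)b(p)\rangle_{\mathfrak h}.$$
Scalar products are antilinear in the first argument.

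A *classical symbol* is a function holomorphic in a fixed complex neighborhood of its real domain, real on that domain, and having a uniform asymptotic expansion in powers $\varepsilon^j$, $j\ge0$.

The part of $J$ in $[E_b,\infty)$ is a union of at most three intervals of the following types. For each type we define two functions $\Theta$ and $T$ in terms of classical symbols
$$a=a_0+O(\varepsilon^2),\qquad\Sigma=\Sigma_0+O(\varepsilon^2),$$
and of $\nu=a/\varepsilon$.

**Type I:** $J\subset[E_b,E_s)$. Here $a_0=\Phi/\pi$, $\ \Sigma_0=S-a_0\log a_0+a_0$, and
$$\Theta=\pi\nu,\qquad T=\frac{\sqrt{2\pi}\,\varepsilon^{-\nu}e^{-\Sigma/\varepsilon}}{\Gamma(\frac12+\nu)}.$$

**Type II:** $E_s\in J\subset[E_s-\delta_0,E_s+\delta_0]$, where $\delta_0>0$ is small and depends only on $V$ and $W$. Here $a_0$ is the analytic continuation of $S/\pi$ from $E<E_s$, $\ \Sigma_0=\Phi-a_0\log|a_0|+a_0$, and
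$$\Theta=\frac\Sigma\varepsilon+\nu\log\varepsilon+\arg\Gamma(\tfrac12+i\nu),\qquad T=(1+e^{2\pi\nu})^{-1/2}.$$
The argument is continuous and vanishes at $\nu=0$.

**Type III:** $J\subset(E_s,\infty)$. Here $\Sigma_0=\Phi$, $\ \Theta=\Sigma/\varepsilon$ and $T=1$.

Section 5 shows that $a_0$ and $\Sigma_0$ are analytic at the critical energies.

### 2.5 The main result

**Theorem 1 (Equation for the eigenvalues).** *Assume $(H_V)$, $(H_W)$ and $(H_J)$, and let $\varepsilon$ be small and $\varphi$ real. Then $H_{\varphi,\varepsilon}$ has no eigenvalue in $J\cap(-\infty,E_b]$.*

*Let $J$ be of type I, II or III. There are classical symbols $a,\Sigma$ as above, and*
$$\widetilde\Phi_d=\Phi_d+\varepsilon\rho+O(\varepsilon^2),$$
*defined on a neighborhood of $J$ in $[E_b,\infty)$, with the following properties. Put $\vartheta=(\widetilde\Phi_d+2\pi\varphi)/\varepsilon$. Define $E^{(l)}$ by $\Theta(E^{(l)})=\pi(l+\frac12)$, and consider the integers $l$ with $\operatorname{dist}(E^{(l)},J)\le\sqrt\varepsilon$.*

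1. *The equation*
$$\Theta(E)=\pi(l+\tfrac12)-(-1)^l\arcsin\big(T(E)\cos\vartheta(E,\varphi)\big)\tag{2.4}$$
*has a unique solution $\widehat E_l(\varphi)$.*
2. *There are consecutive eigenvalues $E_l(\varphi)=\widehat E_l(\varphi)+O(\varepsilon^\infty)$ of $H_{\varphi,\varepsilon}$, and they include all its eigenvalues in $J$.*
3. *Let $e_{l,m}$ be the Fourier coefficients of the $\varepsilon$-periodic function $E_l-\widehat E_l$. For every fixed $k\ge0$,*
$$E_l(\varphi)-\widehat E_l(\varphi)-\sum_{|m|<k}e_{l,m}e^{2\pi im\varphi/\varepsilon}=O\big(\varepsilon^\infty e^{-kS(E^{(l)})/\varepsilon}\big).\tag{2.5}$$
*In particular, $e_{l,m}=O(\varepsilon^\infty e^{-|m|S(E^{(l)})/\varepsilon})$ for each $m$.*

*All estimates are uniform in $l$ and $\varphi$.*

Let $\mathfrak g(\nu)=\sqrt{2\pi}\,\nu^\nu e^{-\nu}/\Gamma(\frac12+\nu)$. This is Furry's factor [Fu]. It tends to $1$ at infinity, and $\mathfrak g(\frac12)=\sqrt{\pi/e}$.

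**Corollary 1.** *On an interval of type I, uniformly down to $l=0$,*
$$E_l(\varphi)=\overline E_l+(-1)^{l+1}A_l\cos\Big(\frac{2\pi\varphi}\varepsilon+\theta_l\Big)+O(e^{-2S/\varepsilon}).$$
*Here $\overline E_l$, $\theta_l$ and $A_l$ do not depend on $\varphi$, and*
$$\overline E_l=E^{(l)}+O(\varepsilon^\infty),\qquad \theta_l=\frac{\widetilde\Phi_d}{\varepsilon}+O(\varepsilon^\infty),$$
$$A_l=\frac{T}{\Theta'}\big(1+O(\varepsilon^\infty)\big)=\mathfrak g(l+\tfrac12)\,\frac{\varepsilon\,e^{-S/\varepsilon}}{\Phi'}\big(1+O(\varepsilon|\log\varepsilon|)\big).$$
*All functions of $E$ are evaluated at $E^{(l)}$.*

**Remarks.** For levels with $E^{(l)}-E_s=O(\varepsilon)$, equation (2.4) gives
$$\max_\varphi E_l-\min_\varphi E_l\sim\frac{2\varepsilon\arcsin T(E^{(l)})}{|a_0'(E_s)|\log(1/\varepsilon)}.$$

For $J\subset(E_b,E_s)$, it shows that the second harmonic has amplitude
$$\frac{\varepsilon e^{-2S/\varepsilon}}{2\Phi'^2}\big(|S'+i\Phi_d'|+O(\varepsilon)\big).$$
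The remainder displayed in Theorem 1 of [Ma] is in general smaller than this. The proof given there yields (1.2), which is why we quoted that form.

### 2.6 Results without the geometric assumption

Let $y_*(p,E)$ be the infimum of $|\operatorname{Im}\zeta|$ over all roots, with $y_*=Y$ if there is none. Put
$$S_*(E)=\int_{-\pi}^\pi y_*(p,E)\,dp.$$

**Theorem 2.** *Assume only $(H_V)$ and $(H_W)$. Let $J$ be a compact interval in a gap and let $\delta>0$. For small $\varepsilon$, every eigenvalue $E(\varphi)\in J$ satisfies*
$$|\partial_\varphi E|\le e^{-(S_*(E)-\delta)/\varepsilon}.$$

Under $(H_J)$ we have $S_*=S$, so by Corollary 1 this exponent is attained.

A remark in [Ma] states without proof the bound $Ce^{-2\pi Y/\varepsilon}$ when the ends of the vertical arc lie outside $S_Y$. That bound fails for $-\alpha/(1+\zeta^2)$, by Corollary 1, when $S/2\pi<Y<|\operatorname{Im}\zeta_\pm(\pi)|$. Theorem 2 replaces it.

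**Theorem 3.** *Assume $(H_V)$ and $E_2<E_3$, and let $B$ be the first band. There is a finite real linear combination $W$ of the functions $e^{-k\zeta^2}$, $k\ge1$, with the following properties.*

1. *The only real critical point of $W$ is a non-degenerate minimum at $0$. For $E\ge E_b$ close to $E_b$, the component of $0$ in $(E-W)^{-1}(\sigma(H_0))$ is a cross lying on the two axes. It carries exactly two roots for each $p$.*
2. *Let $S$ be the action (2.3) of these two roots. For some $\gamma>0$, along a sequence $\varepsilon\to0$, the lowest eigenvalue satisfies*
$$\max_\varphi E_0-\min_\varphi E_0\ge e^{-(S(E_b)-\gamma)/\varepsilon}.$$

## 3. The quasi-momentum representation

### 3.1 The transformed operator

For $\varphi\in S_Y$, let $\mathcal H_\varphi$ be the space of $v\in L^2_{\rm loc}(\mathbb R;\mathfrak h)$ such that $v(p+2\pi)=e^{-2\pi i\varphi/\varepsilon}v(p)$. We use the same notation for scalar functions. The formula
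$$v(p)(x)=\sum_{n\in\mathbb Z}\varsigma^ne^{-i(\varphi+\varepsilon n)p/\varepsilon}\,\psi(x+n)$$
defines an isomorphism from $L^2(\mathbb R)$ onto $\mathcal H_\varphi$, unitary up to a constant when $\varphi$ is real. It transforms $H_{\varphi,\varepsilon}$ into
$$H_0(p)+\mathbf W,\qquad \mathbf W=W(\hat\zeta+\varepsilon x),\qquad\hat\zeta=i\varepsilon\partial_p.\tag{3.1}$$
Here $x$ is a bounded multiplication operator on $\mathfrak h$. The parameter $\varphi$ now appears only in the space.

### 3.2 A calculus with exponential weights

Assume $(H_J)$ until the end of Section 6. By compactness, it suffices to work near one energy $E_*\in J$.

For each $p$, the heights that strictly separate $\zeta_\pm$ from the other roots form a nonempty open interval. Each such height still works for nearby $p$. A partition of unity therefore gives a smooth periodic function $y(p)$ and a number $\delta>0$ such that $y+2\delta<Y$, $\ |\operatorname{Im}\zeta_\pm|<y-\delta$, and no other root satisfies $|\operatorname{Im}\zeta|\le y+2\delta$. For small $\delta_1$, these properties persist on
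$$\Omega=\{(p,\zeta,E):\ |\operatorname{Im}p|<\delta_1,\ |E-E_*|<\delta_1,\ |\operatorname{Im}\zeta|<y(\operatorname{Re}p)+2\delta\}.$$

Let $\mathcal S^k$ be the class of scalar or operator-valued holomorphic functions on $\Omega$ that are periodic in $p$, and are $O(\langle\zeta\rangle^k)$ on sets at positive distance from $\partial\Omega$. We use formal series in $\varepsilon$ with coefficients in $\mathcal S^k$, and realize them by Borel summation. They are multiplied by the Moyal product
$$h_1\#h_2=h_1h_2+\tfrac{i\varepsilon}2(\partial_\zeta h_1\,\partial_ph_2-\partial_ph_1\,\partial_\zeta h_2)+\cdots.$$

Choose an even cutoff $\chi$ equal to $1$ near $0$. Take its support in an interval so short that $y$ varies by less than $\delta$ on each of its translates. For $h$ of order $0$, set
$$\operatorname{Op}(h)v(p)=\frac1{2\pi\varepsilon}\iint e^{-i(p-p')\zeta/\varepsilon}\chi(p-p')\,h\Big(\frac{p+p'}2,\zeta\Big)v(p')\,d\zeta\,dp'.$$

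Let $g_0'=y$. Let $\mathfrak B$ be the Banach algebra of operators on $e^{g_0/\varepsilon}L^2\cap e^{-g_0/\varepsilon}L^2$ that commute with translation by $2\pi$ and have finite norm
$$\|A\|_{\mathfrak B}=\max_\pm\|e^{\mp g_0/\varepsilon}Ae^{\pm g_0/\varepsilon}\|_{L^2(\mathbb R)\to L^2(\mathbb R)}.$$
We write $A\equiv A'$ if $\|A-A'\|_{\mathfrak B}=O(\varepsilon^\infty)$.

A *weight for $\varphi$* is a real Lipschitz function $g$ such that $g'$ is periodic, has mean $\operatorname{Im}\varphi$, and satisfies $|g'|\le y-\delta$. It defines the norm $\|v\|_g=\|e^{-g/\varepsilon}v\|_{L^2(0,2\pi)}$ on $\mathcal H_\varphi$.

**Lemma 3.1.**

1. *$\operatorname{Op}(h)$ is uniformly bounded in $\mathfrak B$, and $\operatorname{Op}(h_1)\operatorname{Op}(h_2)\equiv\operatorname{Op}(h_1\#h_2)$. If $A\equiv\operatorname{Op}(h)$ and the leading term of $h$ has an inverse in $\mathcal S^0$, then $A$ is invertible in $\mathfrak B$, and $A^{-1}\equiv\operatorname{Op}(\tilde h)$ for the formal inverse $\tilde h$ of $h$.*
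2. *If $h(\zeta)$ is holomorphic in $S_Y$ and bounded in narrower strips, then $h(\hat\zeta)\equiv\operatorname{Op}(h)$. Likewise, $\mathbf W\equiv\operatorname{Op}\big(\sum_j\varepsilon^jx^jW^{(j)}/j!\big)$.*
3. *If $g$ is a weight for $\varphi$, then $\mathfrak B$ acts on $\mathcal H_\varphi$, and $\|A\|_g\le C\|A\|_{\mathfrak B}$ with $C$ independent of $g$, $\varphi$ and $\varepsilon$.*

**Proof.** Let $\bar y(p,p')$ be the mean of $y$ between $p$ and $p'$. Shifting the contour in $\zeta$ shows that $e^{\mp g_0/\varepsilon}\operatorname{Op}(h)e^{\pm g_0/\varepsilon}$ has the amplitude
$$\chi(p-p')\,h\big(\tfrac{p+p'}2,\ \xi\pm i\bar y(p,p')\big),\qquad\xi\in\mathbb R.$$
This amplitude is bounded with all its derivatives. By the standard semiclassical calculus [Zw, Ch. 4], the conjugated operator is uniformly bounded. Its Weyl symbol $\mathcal T_\pm h$ has an expansion whose terms are differential expressions in $h$, evaluated at $(p,\xi\pm iy(p))$.

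We claim that $\mathcal T_\pm(h_1\#h_2)=\mathcal T_\pm h_1\#\mathcal T_\pm h_2$ as formal series. At each order, this identity involves only finite jets of $h_1$ and $h_2$ at one point. It therefore suffices to check it for symbols polynomial in $\zeta$. These correspond to differential operators, for which it says that conjugation is multiplicative. The composition formula follows, and a Neumann series in $\mathfrak B$ gives the inverse.

For part 2, the same shift is possible without the cutoff. An amplitude containing the factor $1-\chi$ vanishes near the diagonal, and so contributes $O(\varepsilon^\infty)$.

For part 3, divide $\mathbb R$ into consecutive intervals $I_j$ of length $2\pi/\lceil1/\varepsilon\rceil$, with centers $p_j$. Using the better of the two signs, we get
$$\|1_{I_j}A1_{I_k}\|\le C\|A\|_{\mathfrak B}\,e^{-|g_0(p_j)-g_0(p_k)|/\varepsilon}.$$
The blocks of $e^{-g/\varepsilon}Ae^{g/\varepsilon}$ are thus at most $C\|A\|_{\mathfrak B}e^{-\delta|j-k|}$. Define $Av=\sum_kA1_{I_k}v$. This sum converges absolutely on each $I_j$, the action respects products, and Schur's test gives the bound. For Fourier multipliers, which are convolutions, this is the usual action. ◇

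## 4. Reduction to a Hill equation

### 4.1 The scalar equation

Let $b^*(p)=b(\bar p)^*$, $\ \Pi^\perp=1-bb^*$ and $G=(H_0(p)-E)^{-1}\Pi^\perp$.

The operator $1+W(\zeta)G(p)$ is invertible unless $E-W(\zeta)$ is an eigenvalue of $H_0(p)$ other than $\mathcal E(p)$. It tends to $1$ as $\operatorname{Re}\zeta\to\pm\infty$. By $(H_J)$, it has a bounded inverse on $\Omega$ if $\delta_1$ is small. Hence $1+G\mathbf W$ is invertible in $\mathfrak B$.

The compression of $H_0(p)+\mathbf W-E$ to the range of $\Pi^\perp$ therefore has the inverse $(1+G\mathbf W)^{-1}G$. The corresponding Schur complement is the scalar operator
$$\mathsf f(E)=\mathcal E(p)-E+b^*\mathbf Wb-b^*\mathbf W(1+G\mathbf W)^{-1}G\,\mathbf Wb.\tag{4.1}$$

By Lemma 3.1, $\mathsf f\equiv\operatorname{Op}(f)$ for a series $f=\sum\varepsilon^jf_j$. Expression (4.1) is formally self-adjoint, so each $f_j$ is real for real arguments. Its last term contains both $b^*\mathbf W\Pi^\perp$ and $\Pi^\perp\mathbf Wb$, whose leading symbols vanish. That term is thus of order $\varepsilon^2$, and
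$$f_0=\mathcal E(p)+W(\zeta)-E,\qquad f_1=\mathcal A(p)W'(\zeta).\tag{4.2}$$

**Proposition 4.1.** *There are periodic classical symbols on $\mathbb R\times J$,*
$$c=c_0-\varepsilon\mathcal A+O(\varepsilon^2),\qquad d=d_0+O(\varepsilon^2),$$
*such that, with $L=(\hat\zeta-c)^2-d$ and $\Lambda=\hat\zeta+iY$,*
$$\mathsf f=A_1\,(\Lambda^{-1}L\Lambda^{-1}+R)\,A_2,\qquad R\equiv0.\tag{4.3}$$
*Here $A_1$ and $A_2$ are invertible in $\mathfrak B$, and all the operators are holomorphic in $E$ near $E_*$.*

**Proof.** Put $L_0=(\zeta-\zeta_+)(\zeta-\zeta_-)=(\zeta-c_0)^2-d_0$. The function $f_0/L_0$ is holomorphic on $\Omega$, has no zero, and has size $\langle\zeta\rangle^{-2}$. It is positive for real arguments, because $f_0>0$ at infinity. Let $Q_0\in\mathcal S^{-1}$ be its positive square root.

We solve $f=Q\#L\#Q$, with real coefficients $Q_j\in\mathcal S^{-1}$ and, for $j\ge1$, real $L_j$ affine in $\zeta$. At order $j$, the equation reads
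$$2Q_0Q_jL_0+Q_0^2L_j=r_j,$$
where $r_j\in\mathcal S^0$ is already known. It is real, because $Q\#L\#Q$ is real whenever $Q$ and $L$ are. Weierstrass division of $r_j/Q_0^2$ by $L_0$ gives a unique solution: $L_j$ is the Hermite interpolation polynomial at $\zeta_\pm$, and it is holomorphic in $(p,E)$. By uniqueness, the $L_j$ do not depend on $E_*$ or $y$.

The product $Q_0\#L_0\#Q_0$ has no term of order $\varepsilon$. Thus $r_1=\mathcal A\,\partial_\zeta(Q_0^2L_0)$ and $L_1=2\mathcal A(\zeta-c_0)$. Completing the square gives $c$ and $d$. Note that $(\zeta-c)^2-d$ is exactly the Weyl symbol of $(\hat\zeta-c)^2-d$.

Finally, take $A_1=\operatorname{Op}(Q\#\Lambda)$ and $A_2=\operatorname{Op}(\Lambda\#Q)$, and apply Lemma 3.1. ◇

Set $\widetilde\Phi_d=-\int_{-\pi}^\pi c\,dp$. The substitution $v=\exp(-\frac i\varepsilon\int_0^pc)\,u$ turns the problem $Lv=0$, $v\in\mathcal H_\varphi$, into
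$$\varepsilon^2u''+d\,u=0,\qquad u(p+2\pi)=e^{-i\vartheta}u(p).\tag{4.4}$$
Let $\mathcal M(p,p')$ be the transfer matrix of this equation, acting on $(u,\varepsilon u')$. Its discriminant is $\mathcal D(E)=\frac12\operatorname{tr}\mathcal M(p+2\pi,p)$.

### 4.2 Comparison of the spectra

In this subsection $E_0\in J$ is real, and $d_0$ and $S$ are evaluated at $E_0$.

**Lemma 4.2.** *There is $K$ such that, for $|E-E_0|\le4\varepsilon^2$ and $p'\le p\le p'+2\pi$,*
$$\|\mathcal M(p,p')\|\le\varepsilon^{-K}\exp\Big(\frac1\varepsilon\int_{p'}^p\sqrt{(d_0)_-}\Big).$$
*The same holds if $d$ is replaced by any coefficient $d_0+O(\varepsilon^2)$.*

**Proof.** Let $\omega^2=|d_0|+\varepsilon^2$ and $\mathcal N=|\varepsilon u'|^2+\omega^2|u|^2$. Then
$$\varepsilon\mathcal N'=2\operatorname{Re}\big((\omega^2-d)u\,\overline{\varepsilon u'}\big)+\varepsilon(\omega^2)'|u|^2.$$
Since $|\omega^2-d|\le2(d_0)_-+C\varepsilon^2$, we obtain
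$$(\log\mathcal N)'\le\frac2\varepsilon\sqrt{(d_0)_-}+C+|(\log\omega^2)'|.$$
By (2.2) and the piecewise monotonicity of $\mathcal E$, the last term has integral $O(|\log\varepsilon|)$ over a period. ◇

We use the theorem of Gohberg and Sigal [GS] in the following form. Let $A$ and $R$ be holomorphic operator families near a closed disc, with $A+tR$ Fredholm for $0\le t\le1$. Suppose that on the boundary $A$ is invertible and $\|A^{-1}R\|<1$. Then $A$ and $A+R$ have the same number of characteristic values in the disc, counted with multiplicity.

This multiplicity is unchanged by holomorphic invertible factors or direct summands. For a family $H-E$ it is the algebraic multiplicity, and for a matrix family it is the order of the determinant.

**Proposition 4.3.** *Fix $N$. Let $\varepsilon$ be small and $2\pi|\operatorname{Im}\varphi|\le S$. In the disc $|E-E_0|\le\varepsilon^2$, no eigenvalue of $H_{\varphi,\varepsilon}$ satisfies*
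$$|\mathcal D-\cos\vartheta|\ge\varepsilon^Ne^{S/\varepsilon}.\tag{4.5}$$
*If (4.5) holds on a circle in this disc, then the circle encloses as many eigenvalues as zeros of $\mathcal D-\cos\vartheta$, counted with multiplicity.*

**Proof.** Take $g'=2\pi S^{-1}(\operatorname{Im}\varphi)\sqrt{(d_0)_-}$, or $g=0$ if $S=0$. This is a weight for $\varphi$, since $|g'|\le\sqrt{(d_0)_-}=|\operatorname{Im}\zeta_\pm|$.

The substitution leading to (4.4) has modulus comparable to $1$, because $\operatorname{Im}E=O(\varepsilon^2)$. After it, $L^{-1}$ has the kernel
$$\frac{\mathcal M_{12}(p'+2\pi,p)+e^{-i\vartheta}\mathcal M_{12}(p,p')}{2\varepsilon(\mathcal D-\cos\vartheta)},\qquad p'\le p\le p'+2\pi,$$
as one checks from the boundary condition and the jump of the derivative.

Multiply this kernel by $\exp(-\frac1\varepsilon\int_{p'}^pg')$. We have $|e^{-i\vartheta}|\asymp\exp(\frac1\varepsilon\int_{p'}^{p'+2\pi}g')$. By Lemma 4.2, each term of the numerator then becomes $O(\varepsilon^{-K}e^{S/\varepsilon})$. Thus (4.5) implies $\|L^{-1}\|_g\le C\varepsilon^{-K-N-1}$.

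Let $P=L-\Lambda^2$, an operator of order one, and $\ell=\Lambda^{-1}L\Lambda^{-1}=1+\Lambda^{-1}P\Lambda^{-1}$. Then $\ell-1$ is compact on $\mathcal H_\varphi$, and
$$\ell^{-1}=1-\Lambda^{-1}P\Lambda^{-1}+(\Lambda^{-1}P)L^{-1}(P\Lambda^{-1}).$$
By Lemma 3.1, $\|\ell^{-1}\|_g\le C(1+\|L^{-1}\|_g)$. So $\|\ell^{-1}R\|_g=O(\varepsilon^\infty)$ wherever (4.5) holds. With (4.3) and the Schur complement, this proves the first claim. By the Gohberg–Sigal theorem, it also shows that the circle encloses as many eigenvalues as characteristic values of $\ell$.

The families $\ell$ and $1+P\Lambda^{-2}=L\Lambda^{-2}$ have the same multiplicities, since they are the two Schur complements of one block matrix. Moreover, $v\mapsto(Lv,v(0),v'(0))$ is a holomorphic isomorphism from $H^2(0,2\pi)$ onto $L^2\oplus\mathbb C^2$. The multiplicities of $L$ on $\mathcal H_\varphi$ are therefore the orders of the zeros of
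$$\det\big(\mathcal M(2\pi,0)-e^{-i\vartheta}\big)=-2e^{-i\vartheta}(\mathcal D-\cos\vartheta).\qquad◇$$

## 5. Asymptotics of the discriminant

This section proves the following result.

**Proposition 5.1.** *For each type of interval, there are classical symbols $a,\Sigma$ as in Section 2.4 such that, uniformly for $E_0\in J$ and $|E-E_0|\le\varepsilon^2$,*
$$T\mathcal D=\cos\Theta+O(\varepsilon^\infty),\qquad|T|\asymp e^{-S(E_0)/\varepsilon}.$$

### 5.1 The normal form

**Lemma 5.2.** *Let $k\in\{\frac12,\frac32\}$ and $q(z)=a-z^2/4$. Let $r$ be holomorphic in a convex domain containing the zeros of $q$. There is a unique pair, made of a holomorphic function $\xi$ and a constant $\alpha$, such that*
$$q\xi'+kq'\xi+\alpha=r.$$
*It depends holomorphically on $a$, including at $a=0$, and on any holomorphic parameters in $r$.*

**Proof.** For $a\ne0$, the equation is $(q^k\xi)'=q^{k-1}(r-\alpha)$. It has a solution holomorphic at both zeros exactly when the right side has integral zero between them, and this solution is unique. So $\alpha$ is the mean of $r(2\sqrt a\cos t)$ with respect to $\sin^{2k-1}t\,dt$ on $[0,\pi]$. This mean is holomorphic in $a$.

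On a fixed loop around the zeros, with base point $z_1$, we have
$$\xi=q^{-k}\int_{z_1}^zq^{k-1}(r-\alpha)+Cq^{-k}.$$
The last term is holomorphic outside the loop and vanishes at infinity. So, inside the loop, $\xi$ is the Cauchy integral of the first term. This gives holomorphic dependence and existence at $a=0$. Uniqueness at $a=0$ holds because $z^{-2k}$ is singular. ◇

Put $\tau=1$ and $I=[-\pi,\pi]$ for type I. Put $\tau=-1$ and $I=[0,2\pi]$ for type II. We write $\{z,p\}$ for the Schwarzian derivative.

**Lemma 5.3.** *There are classical symbols $z(p,E)=z_0+O(\varepsilon^2)$ and $a(E)=a_0+O(\varepsilon^2)$, with $z_0'>0$ on $I$ and $a_0$ as in Section 2.4, such that near $I$*
$$\tau z'^2\,(a-z^2/4)+\tfrac{\varepsilon^2}2\{z,p\}=d+O(\varepsilon^\infty).\tag{5.1}$$
*Moreover, $a_0'(E_b)>0$ for type I and $a_0'(E_s)<0$ for type II.*

**Proof.** When $d_0$ has two simple zeros $p_1<p_2$ in $I$, use Langer's change of variable:
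$$\pi a_0=\int_{p_1}^{p_2}\sqrt{\tau d_0},\qquad\int_{2\sqrt{a_0}}^{z_0}\sqrt{a_0-t^2/4}\,dt=\int_{p_2}^p\sqrt{\tau d_0}.$$
It is analytic in $(p,E)$, and $z_0'>0$.

We now treat the point where the zeros merge. By (2.2), in a Morse coordinate $u$ for $\mathcal E$,
$$\tau d_0\,dp^2=q(u)\,m_1(u,E)^2\,du^2,\qquad q=e-u^2/4,\qquad m_1>0,$$
where $e=E-E_b$ or $e=E_s-E$. Lemma 5.2 with $k=\frac32$ gives
$$m_1\sqrt q=(q^{3/2}\xi)'+\alpha\sqrt q,$$
with $\alpha>0$ for small $e$. Near $u=e=0$, the implicit function theorem gives an analytic solution $w$ of
$$\alpha\int_0^w(1+q's-qs^2/4)^{1/2}\,ds=\xi.$$
This equation says that $\alpha\int_u^{u+qw}\sqrt{q(t)}\,dt=q^{3/2}\xi$. Differentiating it, we see that $z_0=\sqrt\alpha\,(u+qw)$ and $a_0=\alpha e$ solve (5.1) at leading order. This solution agrees with Langer's when $e>0$. It extends to the rest of $I$ by quadrature, since $d_0$ has no zero there.

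At order $\varepsilon^j$, write $z_j=\xi\circ z_0$ and $q=a_0-z^2/4$. The equation becomes $2q\xi'+q'\xi+a_j=r_j$, with $r_j$ known. Lemma 5.2 with $k=\frac12$ solves it, locally in $E$, on a thin rectangle around $z_0(I)$ that does not depend on $j$. By uniqueness, the solutions are real and agree on overlaps. Since $d$ has no term of order $\varepsilon$, we have $z_1=a_1=0$. ◇

### 5.2 Weber functions

Let $\nu=a/\varepsilon$ be real and $\omega\in\{1,i,-i\}$. Let $w_\omega$ be the solution of $w''=\omega^2(Z^2/4-\nu)w$ such that
$$w_\omega(Z)\sim Z^{-1/2}e^{-\omega(Z^2/4-\nu\log Z)},\qquad Z\to+\infty.$$
We need two classical identities [DLMF, §§12.2, 12.14]:
$$w_1(Z)\frac d{dZ}\big[w_1(-Z)\big]-w_1'(Z)w_1(-Z)=\frac{\sqrt{2\pi}}{\Gamma(\frac12-\nu)},\tag{5.2}$$
$$w_i(-Z)=\sqrt{1+e^{2\pi\nu}}\,e^{i\arg\Gamma(\frac12+i\nu)}\,w_{-i}(Z)+ie^{\pi\nu}w_i(Z).\tag{5.3}$$

We also need the Liouville–Green expansion normalized at infinity [Ol2, Ch. 10]:
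$$w_\omega\Big(\frac z{\sqrt\varepsilon}\Big)\sim\frac{\varepsilon^{1/4}}{(z^2-4a)^{1/4}}\exp\Big(-\frac\omega\varepsilon\big(\phi(z,a)+\tfrac a2\log\varepsilon\big)\Big)\Big(1+\sum_{j\ge1}\varepsilon^j\beta_{\omega,j}(z,a)\Big),\tag{5.4}$$
where
$$\phi(z,a)=\frac z4\sqrt{z^2-4a}-a\log\frac{z+\sqrt{z^2-4a}}2+\frac a2.$$
This expansion is uniform on compact subsets of $\{z>0,\ z^2>4a\}$ and can be differentiated in $z$. Its coefficients are analytic in $(z,a)$. Direct integration gives
$$\phi(z,a)=\int_0^z\sqrt{(t^2/4-a)_+}\,dt-\frac a2\log|a|+\frac a2.\tag{5.5}$$

### 5.3 Proof of Proposition 5.1

First let $E$ be real. For types I and II, replace $d$ on $I$ by the left side of (5.1). By Duhamel's formula and Lemma 4.2, this changes the transfer matrix $\mathcal M$ across $I$ by $O(\varepsilon^\infty e^{S/\varepsilon})$. The new equation has the exact solutions
$$u_R=z'^{-1/2}w_\omega(z/\sqrt\varepsilon),\qquad u_L=z'^{-1/2}w_{\bar\omega}(-z/\sqrt\varepsilon),$$
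where $\omega=1$ for type I and $\omega=-i$ for type II. Denote their Cauchy data by $\mathbf r(p)$ and $\mathbf l(p)$.

Expansion (5.4) applies to $u_R$ near the right end of $I$, and to $u_L$ near the left end. In each case, the expansion of $\eta=\varepsilon u'/u$ is a formal solution of $\varepsilon\eta'+\eta^2+d=0$. Such a solution is determined by its leading term $\pm\sqrt{-d_0}$. Since $d$ is periodic, the two formal solutions are the same at both ends of $I$.

*Type I.* Write $\mathbf u\wedge\mathbf v=\varepsilon u'v-u\,\varepsilon v'$. Since $\mathcal M\mathbf l(-\pi)=\mathbf l(\pi)$, we have
$$(\operatorname{tr}\mathcal M)\;\mathbf l(-\pi)\wedge\mathbf r(\pi)=\mathbf l(\pi)\wedge\mathbf r(\pi)+\mathbf l(-\pi)\wedge\mathcal M\mathbf r(\pi).\tag{5.6}$$
The vectors $\mathbf l(-\pi)$ and $\mathbf r(\pi)$ have the growing and the decaying directions, so they are uniformly transversal. By (5.4),
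$$\mathbf l(-\pi)\wedge\mathbf r(\pi)=\varepsilon^{1/2-\nu}e^{-\Sigma/\varepsilon}\big(1+O(\varepsilon^\infty)\big)$$
for a classical symbol
$$\Sigma=\phi(z_0(\pi),a_0)+\phi(-z_0(-\pi),a_0)+O(\varepsilon^2).$$
By (5.5), its leading term is $S-a_0\log a_0+a_0$.

Up to a relative error $O(\varepsilon^\infty)$, the vector $\mathbf r(\pi)$ is also the Cauchy datum at $-\pi$ of a WKB solution that decays exponentially on a fixed interval to the right of $-\pi$. Lemma 4.2 then gives
$$\|\mathcal M\mathbf r(\pi)\|=O(\varepsilon^\infty e^{S/\varepsilon})\|\mathbf r(\pi)\|.$$
By (5.2), $\mathbf l(\pi)\wedge\mathbf r(\pi)=\sqrt{2\pi\varepsilon}/\Gamma(\frac12-\nu)$. So (5.6) and the reflection formula for $\Gamma$ yield
$$\mathcal D=T^{-1}\cos\pi\nu+O(\varepsilon^\infty e^{S/\varepsilon}).$$
Finally, $\nu=a_0/\varepsilon+O(\varepsilon)$ gives
$$T=\mathfrak g(a_0/\varepsilon)\,e^{-S/\varepsilon}\big(1+O(\varepsilon|\log\varepsilon|)\big)\asymp e^{-S/\varepsilon}.\tag{5.7}$$

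*Type II.* Here $\mathbf r(2\pi)$ and $\mathbf l(0)$ correspond to the same formal solution $\eta$. By (5.4) and (5.5),
$$\mathbf r(2\pi)=e^{i(\Sigma/\varepsilon+\nu\log\varepsilon)}\,\mathbf l(0)+O(\varepsilon^\infty),$$
where $\Sigma=\Phi-a_0\log|a_0|+a_0+O(\varepsilon^2)$ has a complete expansion with analytic coefficients. The two solutions have the same flux, $\operatorname{Im}(\bar u\,\varepsilon u')=\sqrt\varepsilon/2$, so these coefficients are real.

Now compute the trace of the real matrix $\mathcal M$ in the basis $\mathbf l(0),\overline{\mathbf l(0)}$, using (5.3). This gives
$$\mathcal D=\sqrt{1+e^{2\pi\nu}}\,\big(\cos\Theta+O(\varepsilon^\infty)\big).$$
Since $S=\pi(a_0)_+$, we have $T\asymp e^{-S/\varepsilon}$.

*Type III.* Here $d_0>0$, and there is a solution with a complete WKB expansion on a whole period. Over that period, its Cauchy datum is multiplied by $e^{i\Sigma/\varepsilon}$ modulo $O(\varepsilon^\infty)$, where $\Sigma=\Phi+O(\varepsilon^2)$. Conservation of the flux makes $\Sigma$ real. Hence $\mathcal D=\cos\Theta+O(\varepsilon^\infty)$.

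*Complex energies.* In all three cases, $\Theta$ and $T$ extend holomorphically to $|E-E_0|\le4\varepsilon^2$, and there
$$|\Theta'|+|(\log T)'|=O(|\log\varepsilon|/\varepsilon).\tag{5.8}$$
By Lemma 4.2, $T\mathcal D-\cos\Theta$ is $O(\varepsilon^{-K})$ on this disc. It is $O(\varepsilon^\infty)$ on the segment $[E_0,E_0+4\varepsilon^2]$. By the two-constants theorem, it is $O(\varepsilon^\infty)$ for $|E-E_0|\le\varepsilon^2$. ◇

## 6. Equation for the eigenvalues

We now prove Theorem 1, applying the previous results on a slightly larger interval.

If $E\le E_b$ and $\varphi$ is real, then (2.2) gives $d\le C\varepsilon^2-C^{-1}\sin^2(p/2)$. The harmonic oscillator bound then gives $L\gtrsim\varepsilon$. As in the proof of Proposition 4.3, $E$ is not an eigenvalue.

For the other energies, put
$$F=\cos\Theta-T\cos\vartheta.$$
Propositions 4.3 and 5.1, together with Rouché's theorem, give the following counting rule.

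**(C)** *Fix $N$, and let $2\pi|\operatorname{Im}\varphi|\le S(E_0)$. In the disc $|E-E_0|\le\varepsilon^2$, there is no eigenvalue where $|F|\ge\varepsilon^N$. A circle on which $|F|\ge\varepsilon^N$ encloses as many eigenvalues as zeros of $F$.*

### 6.1 The zeros of $F$

Let $\varphi$ be real. Denote the right side of (2.4) by $\Theta_l(E)$. It lies in $[l\pi,(l+1)\pi]$, and $F=\cos\Theta-\cos\Theta_l$.

**Lemma 6.1.** *We have $\Theta'\gtrsim1/\varepsilon$, and $|\Theta_l'|\le(1-\gamma)\Theta'$ almost everywhere, for a fixed $\gamma>0$.*

*If $E_0$ is a real zero of $F$ and $t=\Theta'(E_0)(E-E_0)$, then $F$ is holomorphic and uniformly bounded on a fixed disc in $t$, and $|\partial_tF|+|\partial_t^2F|\gtrsim1$ at $t=0$.*

**Proof.** When $\zeta_-<\zeta_+$ are real, $\partial_E\zeta_\pm=1/W'(\zeta_\pm)$ has the sign $\pm$.

For type I, this fact and Lemma 5.3 give $\Phi'>0$ on $J$. Since $T$ is exponentially small, the claims follow.

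For type II, Stirling's formula gives
$$\varepsilon\Theta'=|a'|\log\frac1{\varepsilon+|a|}+O(1).$$
This is as large as we wish when $\delta_0$ is small. On the other hand, $\partial_\nu T=-\pi T(1-T^2)$, so
$$|\Theta_l'|\le\frac{|T'|}{\sqrt{1-T^2}}+|\vartheta'|\le\frac C\varepsilon.$$
On complex discs of radius $\varepsilon/C$, the functions $T\cos\vartheta$ and $\varepsilon^2\Theta''$ are bounded. These constants do not depend on $\delta_0$. For small $\delta_0$, the first two derivatives of $F$ in $t$ are therefore close to those of $\cos(\Theta(E_0)+t)$.

For type III, $\Phi\mp\Phi_d=\pm\int\zeta_\pm\,dp$, so $\Phi'>|\Phi_d'|$. Also $|\Theta_l'|=|\vartheta'|$. At a zero, $\cos\Theta=\cos\vartheta$. Hence
$$|\partial_tF|\ge\gamma|\sin\Theta|,\qquad|\partial_t^2F|\ge\gamma|\cos\Theta|-C\varepsilon.\qquad◇$$

In particular, $\Theta-\Theta_l$ is strictly increasing, which proves part 1 of the theorem. We have $\widehat E_l\le\widehat E_{l+1}$, and (5.8) gives $\widehat E_{l+2}-\widehat E_l\gtrsim\varepsilon/|\log\varepsilon|$.

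The $\widehat E_l$ list the real zeros of $F$ with multiplicity. Indeed, a zero with $|T\cos\vartheta|<1$ belongs to one value of $l$, and there $F'=-(\Theta'-\Theta_l')\sin\Theta\ne0$. A zero with $|T\cos\vartheta|=1$ occurs only for type III. It is double, and it solves (2.4) for two consecutive values of $l$.

### 6.2 Localization of the eigenvalues

For $\alpha,\beta\in[0,\pi]$ we have $|\cos\alpha-\cos\beta|\gtrsim|\alpha-\beta|^2$. So, when $\Theta(E)\in[l\pi,(l+1)\pi]$,
$$|F(E)|\gtrsim\varepsilon^{-2}|E-\widehat E_l|^2.$$
By (C), every eigenvalue lies within $O(\varepsilon^\infty)$ of some $\widehat E_l$.

Next take $E_0=\widehat E_l$ in Lemma 6.1. In a small fixed disc, $F/t$ has at most one zero, and this zero is real by symmetry. Near $t=0$, the function $|F|$ is at least a constant times the squared distance to the zeros.

For $N\ge3$, one of the circles $|E-\widehat E_l|=\varepsilon^N$ and $|E-\widehat E_l|=3\varepsilon^N$ stays at distance at least $\varepsilon^N$ from the zeros. On it, $|F|\ge\varepsilon^{2N}$. By (C), it encloses as many eigenvalues as points $\widehat E_{l'}$. Labeling the eigenvalues in increasing order proves part 2. This labeling is unique, so $E_l$ is continuous and $\varepsilon$-periodic.

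### 6.3 The harmonics

Put $t_l=e^{-S(E^{(l)})/\varepsilon}$. If $t_l\ge\varepsilon^3$, then (2.5) follows from part 2. Otherwise, consider the strip
$$e^{2\pi|\operatorname{Im}\varphi|/\varepsilon}\le\varepsilon^2/t_l.\tag{6.1}$$
Rule (C) applies there, with $E_0=E^{(l)}$.

On the disc $|E-E^{(l)}|\le\varepsilon^2$, we have $T\cos\vartheta=O(\varepsilon^2)$ and, by (5.8),
$$F'=(-1)^{l+1}\Theta'(E^{(l)})\,(1+o(1)).$$
On its boundary, $|\cos\Theta|\gtrsim\varepsilon$. Thus $F$ has exactly one zero $\widehat E_l(\varphi)$ in the disc. It lies within $O(\varepsilon^3)$ of the center, and $|F|\gtrsim|E-\widehat E_l|/\varepsilon$.

By (C), $H_{\varphi,\varepsilon}$ has exactly one eigenvalue $E_l(\varphi)$ in the disc. It is algebraically simple, and $E_l-\widehat E_l=O(\varepsilon^\infty)$ uniformly in the strip (6.1). Both functions are holomorphic and $\varepsilon$-periodic in $\varphi$, and they extend those of Sections 6.1 and 6.2.

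Moving the Fourier integral to an edge of the strip gives, for all $N$ and $m$,
$$|e_{l,m}|\le C_N\,\varepsilon^N\,(t_l/\varepsilon^2)^{|m|}.$$
Since $t_l/\varepsilon^2\le\varepsilon$, summing over $|m|\ge k$ proves (2.5). This completes the proof of Theorem 1. ◇

**Proof of Corollary 1.** For type I, equation (2.4) gives $\widehat E_l-E^{(l)}=O(\varepsilon t_l)$. Substituting this back and using (5.8), we obtain
$$\widehat E_l=E^{(l)}+(-1)^{l+1}\frac{T\cos\vartheta}{\Theta'}\Big|_{E=E^{(l)}}+O(\varepsilon|\log\varepsilon|\,t_l^2).$$
Now apply (2.5) with $k=2$, the bounds on $e_{l,0}$ and $e_{l,\pm1}$, and (5.7). ◇

## 7. Perturbations without the geometric assumption

### 7.1 Proof of Theorem 2

By Rouché's theorem, $y_*$ is continuous in $(p,E)$. It therefore suffices to work near one energy $E_*$. We may assume $S_*(E_*)>0$, since $|\partial_\varphi E|\le\sup_{\mathbb R}|W'|$.

The set $\varsigma\Delta(E_*-W(\mathbb R))$ is an interval containing numbers larger than $1$. So the zero set of the even function $y_*(\cdot,E_*)$ in $[-\pi,\pi]$ is an interval $[-p_0,p_0]$, or is empty. In the second case put $p_0=0$.

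We can then choose a smooth, even, periodic function $g\ge0$, vanishing near $[-p_0,p_0]$, such that for $E$ near $E_*$
$$|g'|<y_*\ \text{ on }\operatorname{supp}g,\qquad2g(\pi)\ge S_*(E)-\delta/2.$$

*An Agmon estimate.* Let $v\in\mathcal H_\varphi$ be a normalized eigenfunction of (3.1), and put $v_g=e^{g/\varepsilon}v$. Then
$$\big(1+(H_0(p)-E)^{-1}e^{g/\varepsilon}\mathbf We^{-g/\varepsilon}\big)v_g=0.$$
By the contour shift of Lemma 3.1, this is a semiclassical pseudodifferential equation with leading symbol
$$1+W(\xi-ig'(p))\,(H_0(p)-E)^{-1}.$$
This symbol is uniformly invertible for $p$ near $\operatorname{supp}g$.

Let $\chi_1$ be a periodic cutoff supported in that region and equal to $1$ on $\operatorname{supp}g$. Operators with periodic symbols are uniformly bounded on $\mathcal H_\varphi$ [Zw, §5.3], so a parametrix gives $\|\chi_1v_g\|\le C\varepsilon\|v_g\|$. Since $(1-\chi_1)v_g=(1-\chi_1)v$, we get $\|v_g\|\le2$.

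*The derivative as a flux.* By the Feynman–Hellmann formula,
$$i\varepsilon\,\partial_\varphi E=\langle v,[\mathbf W,p]v\rangle_{L^2(-\pi,\pi)}.$$
Let $n(p)=2\pi k$ on $((2k-1)\pi,(2k+1)\pi)$, and let $v_k$ be $v$ cut off to this interval. The function $p-n(p)$ is bounded and periodic, and commutes with $H_0(p)$. Since $v$ is an eigenfunction, $\langle v,[\mathbf W,p-n]v\rangle=0$. Therefore
$$i\varepsilon\,\partial_\varphi E=2\pi\sum_{k\ne0}k\,\langle v_0,\mathbf Wv_k\rangle_{L^2(\mathbb R)}.$$

Choose $Y'=\max|g'|+\gamma<Y$ with $\gamma>0$. The operators $e^{\mp Y'p/\varepsilon}\mathbf We^{\pm Y'p/\varepsilon}$ are uniformly bounded Fourier multipliers. Moreover,
$$-Y'|p-\pi|\le g(p)-g(\pi)-\gamma|p-\pi|.$$
For $k\ge1$, it follows that
$$|\langle v_0,\mathbf Wv_k\rangle|\le C\,\|e^{-Y'|p-\pi|/\varepsilon}v_0\|\,\|e^{-Y'|p-\pi|/\varepsilon}v_k\|\le Ce^{-2g(\pi)/\varepsilon}e^{-2\pi\gamma(k-1)/\varepsilon}.$$
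The terms with $k\le-1$ are estimated in the same way, using the point $-\pi$. Thus $\varepsilon|\partial_\varphi E|\le Ce^{-2g(\pi)/\varepsilon}$, which proves the theorem. ◇

### 7.2 Proof of Theorem 3

We change the Gaussian very little on the real axis, but enough on the imaginary axis to increase the action of the cross. Subharmonicity prevents the true exponent from following.

*The family of wells.* Put $u=e^{-\zeta^2}$, $\ E_b=E_1-1$ and $M=1+E_2-E_1$. Theorem 1 applies to $W_0=-u$ near $E_b$. Let $S_0$ be its action at $E_b$.

For $W=-h(u)$, with $h$ increasing and $h(1)=1$, the roots on the imaginary axis have at $E_b$ the action
$$S[h]=\int_{-\pi}^\pi\sqrt{\log h^{-1}(\mathcal E(p)-E_b)}\,dp.$$

Fix a nonzero function $\psi\in C_0^\infty((1,M))$ with $\psi\ge0$ and $|\psi'|\le\frac14$. For some $\gamma>0$, we have $S[u-s\psi]\ge S_0+3\gamma$ for all $s\in[1,2]$.

Given $\eta>0$, choose a real polynomial $P$ with $P(0)=P(1)=0$ and $|P'-\psi'|\le\eta$ on $[0,M+1]$. Set
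$$W_s=-u+sP(u).$$
For small $\eta$ and $s\in[1,2]$, the function $u-sP(u)$ has positive derivative on $[0,M+1]$. So $W_s$ has property 1 of the theorem, and its action at $E_b$ satisfies $S_s\ge S_0+2\gamma$. Also,
$$|P(u)|\le\eta\,(1-u),\qquad0\le u\le1.\tag{7.1}$$

*Analyticity in $s$.* Let $A=H_0+W_0(\varepsilon x+\varphi)-E_b$. Then $A\ge1-u(\varepsilon x+\varphi)$. By Theorem 1, the two lowest eigenvalues of $A$ are $\lambda(1+o(1))$ and $3\lambda(1+o(1))$, where $\lambda=\pi\varepsilon/(2\Phi'(E_b))$.

On the circle $|z-\lambda|=\lambda$, we therefore have $\|A(A-z)^{-1}\|\le4$. By (7.1), $\|A^{-1/2}P(u)A^{-1/2}\|\le\eta$. So this circle stays in the resolvent set of $A+sP(u)$ for all complex $s$ with $|s|\le1/(8\eta)$.

The circle thus encloses one simple eigenvalue, which is holomorphic in $s$. For real $s$, the operator $A+sP(u)$ is positive, so this eigenvalue is the lowest one. Let $\beta_\varepsilon(s)$ be its first Fourier coefficient in $\varphi$. Then $\beta_\varepsilon$ is holomorphic and $|\beta_\varepsilon|\le1$. By Corollary 1, $\varepsilon\log|\beta_\varepsilon(0)|\to-S_0$.

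*Conclusion.* Consider the disc $|s|<1/(8\eta)$ slit along $[1,2]$. Let $\mu$ be its harmonic measure at $0$, restricted to the slit. The mass of $\mu$ tends to $1$ as $\eta\to0$. Fix $\eta$ so small that this mass exceeds $S_0/(S_0+\gamma)$.

Since $\log|\beta_\varepsilon|$ is subharmonic and nonpositive,
$$\varepsilon\log|\beta_\varepsilon(0)|\le\int\varepsilon\log|\beta_\varepsilon(s)|\,d\mu(s).$$
Along any sequence $\varepsilon\to0$, Fatou's lemma gives
$$-S_0\le\int\limsup\,\varepsilon\log|\beta_\varepsilon(s)|\,d\mu(s).$$
So there is $s\in[1,2]$ such that
$$\limsup\,\varepsilon\log|\beta_\varepsilon(s)|>-S_0-\gamma\ge-S_s+\gamma.$$
The oscillation of a periodic function is at least the modulus of its first Fourier coefficient. Hence $W=W_s$ has property 2. ◇

## References

[Bu] V. S. Buslaev, Semiclassical approximation for equations with periodic coefficients, *Russian Math. Surveys* 42:6 (1987), 97–125.

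[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 12.

[DR] A. Duraffour, N. Raymond, An example of accurate microlocal tunneling in one dimension, arXiv:2407.03747.

[FK] A. Fedotov, F. Klopp, Geometric tools of the adiabatic complex WKB method, *Asymptot. Anal.* 39 (2004), 309–357.

[Fu] W. H. Furry, Two notes on phase-integral methods, *Phys. Rev.* 71 (1947), 360–371.

[GMS] C. Gérard, A. Martinez, J. Sjöstrand, A mathematical approach to the effective Hamiltonian in perturbed periodic problems, *Comm. Math. Phys.* 142 (1991), 217–244.

[GS] I. C. Gohberg, E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouché, *Math. USSR Sb.* 13 (1971), 603–625.

[Ha] E. M. Harrell, The band-structure of a one-dimensional, periodic system in a scaling limit, *Ann. Physics* 119 (1979), 351–369.

[HS] B. Helffer, J. Sjöstrand, Analyse semi-classique pour l'équation de Harper, parts I and III, *Mém. Soc. Math. France* 34 (1988) and 39 (1989).

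[KM] F. Klopp, M. Marx, The width of resonances for slowly varying perturbations of one-dimensional periodic Schrödinger operators, arXiv:math-ph/0605031.

[Ko] W. Kohn, Analytic properties of Bloch waves and Wannier functions, *Phys. Rev.* 115 (1959), 809–821.

[La] R. E. Langer, The asymptotic solutions of a linear differential equation of the second order with two turning points, *Trans. Amer. Math. Soc.* 90 (1959), 113–142.

[Ma] M. Marx, On the eigenvalues for slowly varying perturbations of a periodic Schrödinger operator, *Asymptot. Anal.* 48 (2006), 295–357. Our comments refer to the version arXiv:math-ph/0503031.

[Mä] C. März, Spectral asymptotics for Hill's equation near the potential maximum, *Asymptotic Anal.* 5 (1992), 221–267.

[Na] S. Nakamura, Agmon-type exponential decay estimates for pseudodifferential operators, *J. Math. Sci. Univ. Tokyo* 5 (1998), 693–712.

[Ol1] F. W. J. Olver, Second-order linear differential equations with two turning points, *Philos. Trans. Roy. Soc. London A* 278 (1975), 137–174.

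[Ol2] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[Pa] K. Pankrashkin, On semiclassical dispersion relations of Harper-like operators, arXiv:math-ph/0401049.

[PST] G. Panati, H. Spohn, S. Teufel, Effective dynamics for Bloch electrons: Peierls substitution and beyond, *Comm. Math. Phys.* 242 (2003), 547–578.

[RPCW] A. M. Rey, G. Pupillo, C. W. Clark, C. J. Williams, Ultracold atoms confined in an optical lattice plus parabolic potential: a closed-form approach, *Phys. Rev. A* 72 (2005), 033616.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.

[Za] J. Zak, Berry's phase for energy bands in solids, *Phys. Rev. Lett.* 62 (1989), 2747–2750.

[Zw] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
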